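\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=.9cm,label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\TRR}{TRR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tran}{tran}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}[1]{\mathrm{W}_{\langle #1\rangle}}

\begin{document}

\begin{center}
\LARGE{A short proof of the Milnor conjecture for the de Rham-Witt complex in characteristic 2}
\end{center}
\begin{center}
Claude\\
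Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Dotto identifies the modulo $2$ de Rham-Witt complex of a field of characteristic $2$ with the graded ring of the fundamental ideal in the geometric fixed points of real topological restriction homology. We give a short proof which does not calculate these geometric fixed points. The Witt complex relations come from double coset formulas, surjectivity comes from isotropy separation, and injectivity comes from Cartier's description of closed differential forms.
\end{abstract}

\section*{Introduction}

Let $k$ be a field of characteristic $2$. Kato \cite{Kato} proved Milnor's conjecture that the powers of the fundamental ideal filter the symmetric Witt ring of $k$ with quotients the Milnor K-groups modulo $2$. In \cite{Dotto}, Dotto found a counterpart of this result in which the de Rham-Witt complex takes the place of Milnor K-theory, and real topological restriction homology supplies the filtered ring. The purpose of this paper is to give a simpler proof of his theorem.

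To state it, let $\TRR^{n+1}(k;2)$ be the $\Z/2$-spectrum of $C_{2^n}$-fixed points of the real topological Hochschild homology of $k$. Let $\W{2^n}(k)$ be the ring of $2$-typical Witt vectors of length $n+1$. Forgetting the $\Z/2$-action gives a ring homomorphism
\[
\rho\colon A_n:=\pi_0\TRR^{n+1}(k;2)^{\phi\Z/2}\longrightarrow \W{2^n}(k)/2
\]
on the components of the geometric fixed points. Its kernel $J_n$ is the fundamental ideal, denoted $J_{\langle 2^n\rangle}$ in \cite{Dotto}. The rings $A_n$ carry operators $R,F\colon A_{n}\to A_{n-1}$ and $V\colon A_{n-1}\to A_n$, and an involution $\sigma$ given by the Weyl group of $\Z/2$ in $D_{2^{n+1}}/C_{2^n}$. We write $\W{2^\bullet}\Omega^\ast_k$ for the $2$-typical de Rham-Witt complex, as defined in \cite{Costeanu}.

\begin{theoremA}[{\cite[Theorem A]{Dotto}}]\label{thm:A}
For every field $k$ of characteristic $2$, the graded rings $J_\bullet^\ast/J_\bullet^{\ast+1}$ form a $2$-typical Witt complex over $k$, with operators $R,F,V$ and $d:=1+\sigma$. The unique map of Witt complexes
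\[
(\W{2^\bullet}\Omega^\ast_k)/2\longrightarrow J_\bullet^\ast/J_\bullet^{\ast+1}
\]
is a strict isomorphism, that is, an isomorphism in every level and degree.
\end{theoremA}

The only earlier proof that we know is the original one. It calculates all the homotopy groups of $\TRR^{n+1}(k;2)^{\phi\Z/2}$ from the pullback squares of \cite{DMP}, describes $A_n$ as an explicit ring of pairs of tensors, and lists generators for $A_n$ and $J_n$. Injectivity is then deduced from two long computations with tensors \cite[\S 3.2]{Dotto}. We replace these steps with three observations.

\begin{enumerate}
\item The relations $FdV=d$ and $Fd\,t_n(a)=t_{n-1}(a)\,dt_{n-1}(a)$, where $t_n(a)$ is a lift of the Teichm\"uller representative of $a\in k$, already hold in the rings $A_n$. They are instances of the double coset formulas (Proposition \ref{prop:relations} and Lemma \ref{lemma:teich}).
\item The ideal $J_n$ is generated by the image of $d$ (Proposition \ref{prop:ideal}). Together with i), this gives both the Witt complex structure and surjectivity.
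\item Injectivity for $n=0$ implies injectivity for all $n$ (Theorem \ref{thm:main}). The operators $F^n$ and $F^nd$ send $V^n\alpha+dV^n\beta$ to $d\beta$ and $d\alpha$, and the Verschiebung of a closed form is divisible by $2$.
\end{enumerate}

The only homotopy groups that we take as known are the components of $\THR(k)^{\Z/2}$, from \cite{DMPR}, and of the cyclic fixed points, from \cite{HM}. In particular we use neither the pullback squares nor the case of perfect fields from \cite{DMP}, and no result of \cite{Dotto}.

Several ideas are nevertheless taken from \cite{Dotto}. These are the use of norms and transfers to produce elements of $A_n$, the inductions along the map $R$, the verification of the Leibniz rule, and the use of $VF=2$ to prove divisibility by $2$. The case $n=0$ is classical, see \cite{Kato,Arason}. Testing $V^n\alpha+dV^n\beta$ against $F^n$ and $F^nd$ is a standard device, which goes back to Illusie's study of the canonical filtration \cite[I.3]{Illusie}. The calculations of higher homotopy groups and of real topological cyclic homology in \cite{Dotto} are results of independent interest, which we do not reprove.

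We collect the topological input in \S\ref{sec:prelim}, establish i) and ii) in \S\ref{sec:TRR}, and prove Theorem \ref{thm:A} in \S\ref{sec:dRW}.

\section{Preliminaries on real topological Hochschild homology}\label{sec:prelim}

Throughout, $k$ is a field of characteristic $2$ and $S\leq k$ is its subfield of squares. We write $\tau_n(a)=(a,0,\dots,0)\in\W{2^n}(k)$ for the Teichm\"uller representative of $a\in k$, and we recall that
\begin{equation}\label{eq:two}
2\cdot(a_0,\dots,a_n)=(0,a_0^2,\dots,a_{n-1}^2)\qquad\text{in }\W{2^n}(k).
\end{equation}

Let $s\in O(2)$ be complex conjugation, and $g_n\in O(2)$ the rotation by $\pi/2^n$. The dihedral group $D_{2^n}$, of order $2^{n+1}$, is generated by $s$ and the cyclic group of rotations $C_{2^n}$. Thus $D_1=\langle s\rangle$ is the subgroup also denoted $\Z/2$. The element $g_n$ normalises $D_{2^n}$, and $g_n^2\in D_{2^n}$. For $n\geq1$, the elements $g_{n-1}$ and $g_nsg_n^{-1}=g_{n-1}s$ lie in $D_{2^n}$ but not in its index $2$ subgroup $D_{2^{n-1}}$. Every reflection of $D_{2^n}$ is conjugate in $D_{2^n}$ to $s$ or to $g_nsg_n^{-1}$.

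Let $T:=\THR(k)$ be the real topological Hochschild homology of $k$ with the trivial involution. This is a commutative $O(2)$-ring spectrum, natural in $k$, defined by the dihedral bar construction (see \cite{DMPR} and \cite[\S3.3]{Poly}). We will use the following four facts about it.

\begin{enumerate}[label=(T\arabic*),leftmargin=1.2cm]
\item\label{T1} As for any commutative equivariant ring spectrum, the rings $\pi_0T^H$ form a Tambara functor on each finite subgroup of $O(2)$, see \cite{Tambara,Brun}. They are thus related by restrictions $\res^G_H$, conjugations $c_g$, transfers $\tran_H^G$ and multiplicative norms $N_H^G$. These satisfy Frobenius reciprocity and, for $H,K\leq G$, the double coset formulas
\begin{align*}
\res^G_K\tran_H^G(x)&=\sum_{KgH}\tran^K_{K\cap gHg^{-1}}\res^{gHg^{-1}}_{K\cap gHg^{-1}}c_g(x),\\
\res^G_KN_H^G(x)&=\prod_{KgH}N^K_{K\cap gHg^{-1}}\res^{gHg^{-1}}_{K\cap gHg^{-1}}c_g(x).
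\end{align*}
Every finite $G$-set defines an element of $\pi_0T^G$, with $[G/H]=\tran_H^G(1)$. We have $N_H^G(0)=0$, and $N_H^G(2)$ is the class of the $G$-set of subsets of $G/H$. Since the circle is connected, all rotations act trivially on $\pi_0T^{C_{2^n}}$.

\item\label{T2} The spectra $T$ and $T^{D_1}$ are connective, with $\pi_0T=k$ and $\pi_0T^{D_1}=k\otimes_Sk$. The restriction is the multiplication map $\mu\colon k\otimes_Sk\to k$, the transfer is zero, and $N_e^{D_1}(a)=a^2\otimes 1$ \cite[Theorem 5.1, Corollary 5.2]{DMPR}. The rotation $g_0$ interchanges the two tensor factors \cite[Lemma 1.2]{DMP}.

\item\label{T3} The real cyclotomic structure gives a map of $O(2)$-ring spectra $R\colon T^{C_2}\to T$, where $O(2)/C_2$ is identified with $O(2)$ by squaring the rotations. The maps which $R$ induces on fixed points therefore commute with restrictions, transfers and conjugations. For $n\geq 1$ there is a fibre sequence
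\[
(E\mathcal{R}_+\otimes T)^{D_{2^n}}\longrightarrow T^{D_{2^n}}\stackrel{R}{\longrightarrow}T^{D_{2^{n-1}}},
\]
where $E\mathcal{R}$ is the universal space of the family $\mathcal{R}$ which consists of the trivial group and of the subgroups generated by one reflection. See \cite[\S1.1, \S1.3]{DMP} and \cite[Remark 3.10]{Poly}.

\item\label{T4} The spectrum $T^{C_{2^n}}$ is connective, and $\pi_0T^{C_{2^n}}\cong\W{2^n}(k)$ as rings. Under this isomorphism $R$, the restriction and the transfer are the Witt vector operators $R$, $F$ and $V$ \cite[Theorem 3.3]{HM}, and $N_e^{C_{2^n}}(a)=\tau_n(a)$ (see \cite[\S4]{Angeltveit}).
\end{enumerate}

By definition $\TRR^{n+1}(k;2)=T^{C_{2^n}}$, with the residual action of $D_{2^n}/C_{2^n}=\Z/2$. Its underlying spectrum is connective, so the isotropy separation sequence for $\Z/2$ gives
\[
A_n=\pi_0T^{D_{2^n}}\big/\tran_{C_{2^n}}^{D_{2^n}}\big(\pi_0T^{C_{2^n}}\big).
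\]
In particular $A_0=k\otimes_Sk$. The operators $R,F\colon A_n\to A_{n-1}$, $V\colon A_{n-1}\to A_n$ and $\sigma\colon A_n\to A_n$ are the maps induced on these quotients by
\[
R,\qquad \res^{D_{2^n}}_{D_{2^{n-1}}},\qquad \tran^{D_{2^n}}_{D_{2^{n-1}}}\qquad\text{and}\qquad c_{g_n},
\]
respectively. The maps $R,F$ and $\sigma$ are ring homomorphisms, $\sigma^2=1$, and $R$ commutes with $F,V$ and $\sigma$. Frobenius reciprocity reads $V(xF(y))=V(x)y$.

\section{Real TR of fields of characteristic $2$}\label{sec:TRR}

\subsection{The operators on the geometric fixed points of TRR}

Our only means of bounding the size of $A_n$ is the following sequence, which also appears in \cite[\S4.2]{DMP} and \cite[\S2.3]{Dotto}.

\begin{lemma}\label{lemma:exact}
For every $n\geq 1$ there is an exact sequence
\[
A_0\oplus A_0\xrightarrow{\ (V^n,\ \sigma V^n)\ }A_n\stackrel{R}{\longrightarrow}A_{n-1}\longrightarrow 0.
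\]
\end{lemma}

\begin{proof}
The cells of $E\mathcal{R}$ have isotropy groups $H\in\mathcal{R}$, and for these $T^H$ is connective by \ref{T2}. Hence the fibre in \ref{T3} is connective, and its $\pi_0$ is generated by the contributions of the $0$-cells. It follows that $R\colon \pi_0T^{D_{2^n}}\to\pi_0T^{D_{2^{n-1}}}$ is surjective, and that its kernel is generated by the transfers from the subgroups in $\mathcal{R}$. Each of these is conjugate to a subgroup of $D_1$ or of $g_nD_1g_n^{-1}$. The kernel is therefore the sum of the images of $\tran_{D_1}^{D_{2^n}}$ and $c_{g_n}\tran_{D_1}^{D_{2^n}}$.

Since $R$ is surjective on Witt vectors, it maps the image of $\tran_{C_{2^n}}^{D_{2^n}}$ onto the image of $\tran_{C_{2^{n-1}}}^{D_{2^{n-1}}}$. Thus exactness is preserved when we divide by these images.
\end{proof}

\begin{lemma}\label{lemma:char2}
We have $V(1)=0$ in $A_1$, and $2=0$ in $A_n$ for every $n\geq0$.
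\end{lemma}

\begin{proof}
The Klein group $G=D_2$ has three subgroups of order $2$, namely $D_1$, $D_1':=g_1D_1g_1^{-1}$ and $C_2$. As $2$ vanishes in $\pi_0T^{D_1}$ and in $\pi_0T$, so do its norms in $\pi_0T^G$. Sorting the $4$ subsets of $G/D_1$ and the $16$ subsets of $G$ into orbits, we find
\begin{align*}
0=N_{D_1}^G(2)&=2+[G/D_1],\\
0=N_e^G(2)&=2+[G/D_1]+[G/D_1']+[G/C_2]+2[G/e].
\end{align*}
The last two terms are transfers from $C_2$, so the difference of the two equations says that $\sigma V(1)=[G/D_1']$ is zero in $A_1$. Hence $V(1)=0$.

If $k=\F_2$, the group $A_0=\F_2$ is generated by $1$, and the first map of Lemma \ref{lemma:exact} is therefore zero. So $A_n\cong\F_2$ for all $n$ in this case. For general $k$, we obtain $2=0$ by naturality along $\F_2\to k$.
\end{proof}

We now set $d:=1+\sigma\colon A_n\to A_n$.

\begin{prop}\label{prop:relations}
The following identities hold on $A_n$, for every $n\geq 0$:
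\[
dd=0,\qquad d(xy)=d(x)y+xd(y)+d(x)d(y),\qquad FV=d,\qquad FdV=d.
\]
Moreover, for all $q\geq 0$ and $x,y_1,\dots,y_q\in A_n$,
\begin{equation}\label{eq:monomials}
\begin{split}
d(x\,dy_1\cdots dy_q)&=dx\,dy_1\cdots dy_q,\\
V(x\,dy_1\cdots dy_q)&=V(x)\,dV(y_1)\cdots dV(y_q).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Since $2=0$, we have $\sigma(x)=x+dx$. The first two identities then express that $\sigma$ is a multiplicative involution. The first line of (\ref{eq:monomials}) holds because $\sigma$ fixes each $dy_i$.

The subgroup $D_{2^n}$ is normal in $D_{2^{n+1}}$, with coset representatives $1$ and $g_n$. The double coset formula thus gives $FV=1+\sigma$. The map $\sigma V$ factors through the transfer from $D':=g_{n+1}D_{2^n}g_{n+1}^{-1}$. We have $D_{2^n}D'=D_{2^{n+1}}$ and $D_{2^n}\cap D'=C_{2^n}$, so by the same formula $F\sigma V$ factors through $\tran_{C_{2^n}}^{D_{2^n}}$. It is therefore zero on $A_n$, and $FdV=FV+F\sigma V=d$.

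Finally, $dy_1\cdots dy_q=F\big(dV(y_1)\cdots dV(y_q)\big)$, and the second line of (\ref{eq:monomials}) follows by Frobenius reciprocity.
\end{proof}

\subsection{The Teichm\"uller lifts}

For $a\in k$, let $t_n(a)\in A_n$ be the class of $N_{D_1}^{D_{2^n}}(a\otimes 1)$. In particular $t_0(a)=a\otimes1$.

\begin{lemma}\label{lemma:teich}
For every $n\geq1$ and $a\in k$,
\[
Ft_n(a)=t_{n-1}(a)\cdot\sigma t_{n-1}(a)\qquad\text{and}\qquad F\sigma t_n(a)=t_{n-1}(a)^2.
\]
Consequently $Fd\,t_n(a)=t_{n-1}(a)\,dt_{n-1}(a)$.
\end{lemma}

\begin{proof}
The first identity is the double coset formula for the restriction of $N_{D_{2^{n-1}}}^{D_{2^n}}$ to $D_{2^{n-1}}$, with coset representatives $1$ and $g_{n-1}$.

For the second, $\sigma t_n(a)$ is the norm of $c_{g_n}(a\otimes1)$ from the subgroup $H=g_nD_1g_n^{-1}$. The restriction of $c_{g_n}(a\otimes1)$ to the trivial group is $a$, since rotations act trivially on $\pi_0T$. As $D_{2^{n-1}}H=D_{2^n}$ and $D_{2^{n-1}}\cap H=e$, the double coset formula shows that $F\sigma t_n(a)$ is the class of
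\[
N_e^{D_{2^{n-1}}}(a)=N_{D_1}^{D_{2^{n-1}}}(a^2\otimes 1)=\big(N_{D_1}^{D_{2^{n-1}}}(a\otimes1)\big)^2.
\]
The last claim is the sum of the two identities.
\end{proof}

\subsection{The fundamental ideal of TRR}

\begin{lemma}\label{lemma:rho}
The map $\res^{D_{2^n}}_{C_{2^n}}$ induces a surjective ring homomorphism $\rho\colon A_n\to\W{2^n}(k)/2$. It commutes with $R,F$ and $V$, and it satisfies $\rho\sigma=\rho$ and $\rho\, t_n(a)=\tau_n(a)$.
\end{lemma}

\begin{proof}
The restriction $\pi_0T^{D_{2^n}}\to\pi_0T^{C_{2^n}}=\W{2^n}(k)$ commutes with $R$ and $F$. It is invariant under $c_{g_n}$, since rotations act trivially on the target. Because $D_{2^n}=C_{2^n}D_1$, the double coset formulas show that it commutes with $V$, and that it sends $N_{D_1}^{D_{2^n}}(a\otimes1)$ to $N_e^{C_{2^n}}(a)=\tau_n(a)$. Its image thus contains the additive generators $V^i\tau_{n-i}(a)$, so it is surjective. In particular $s$ acts trivially on $\W{2^n}(k)$. Hence $\res^{D_{2^n}}_{C_{2^n}}\tran^{D_{2^n}}_{C_{2^n}}=1+c_s=2$, and the restriction descends to the quotients.
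\end{proof}

The fundamental ideal is $J_n:=\ker(\rho)$. The next result is all that we need to know about it.

\begin{prop}\label{prop:ideal}
For every $n\geq0$, the ideal $J_n$ is generated by the image of $d\colon A_n\to A_n$.
\end{prop}

\begin{proof}
Let $I_n$ be the ideal generated by the image of $d$. Since $\rho\sigma=\rho$, we have $I_n\subset J_n$. We also have $V(I_n)\subset I_{n+1}$ by (\ref{eq:monomials}), and $R(I_{n+1})=I_{n}$ because $R$ is surjective and commutes with $d$.

We prove that $J_n\subset I_n$ by induction. The ideal $J_0=\ker(\mu)$ is additively generated by the elements $a\otimes b+ab\otimes 1=(a\otimes1)\,d(b\otimes1)$, which lie in $I_0$.

Now let $n\geq1$ and $x\in J_n$. Then $R(x)$ lies in $J_{n-1}=I_{n-1}=R(I_n)$, so after changing $x$ by an element of $I_n$ we may assume that $R(x)=0$. By Lemma \ref{lemma:exact}, there are $y',y''\in A_0$ with
\[
x=V^n(y')+\sigma V^n(y'')=V^n(y'+y'')+dV^n(y'').
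\]
We may therefore assume that $x=V^n(y)$ for some $y\in A_0$. The condition $\rho(x)=0$ says that the Witt vector $(0,\dots,0,\mu(y))$ is divisible by $2$. By (\ref{eq:two}), this forces $\mu(y)=c^2$ for some $c\in k$. Thus $y-c^2\otimes 1$ lies in $J_0=I_0$, and $x\equiv V^n(c^2\otimes1)$ modulo $I_n$. But Lemmas \ref{lemma:teich} and \ref{lemma:char2} give
\[
V(c^2\otimes 1)=VF(\sigma t_1(c))=V(1)\cdot\sigma t_1(c)=0,
\]
so $x\in I_n$.
\end{proof}

\section{Real TR and the de Rham-Witt complex}\label{sec:dRW}

\subsection{The Witt complex of the fundamental ideal}

We use Costeanu's notion of a Witt complex, with levels numbered from $0$. His definition involves multiplication by $d\log[-1]$, which vanishes here because $-1=1$ in $k$. It then reads as follows.

\begin{defn}[\cite{Costeanu}]\label{def:Witt}
A $2$-typical Witt complex over $k$ is a sequence of graded-commutative rings $E_n^\ast$, for $n\geq0$, together with graded ring homomorphisms $R,F\colon E^\ast_{n+1}\to E_n^\ast$, additive maps $V\colon E_n^\ast\to E_{n+1}^\ast$, graded derivations $d\colon E_n^\ast\to E_n^{\ast+1}$, and ring homomorphisms $\lambda\colon\W{2^n}(k)\to E_n^0$, such that:
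\begin{enumerate}
\item $R$ commutes with $F,V$ and $d$, and $\lambda$ commutes with $R,F$ and $V$;
\item $V(xF(y))=V(x)y$, $FV=2$, $FdV=d$ and $dd=0$;
\item $Fd\lambda\tau_n(a)=\lambda\tau_{n-1}(a)\cdot d\lambda\tau_{n-1}(a)$ for all $a\in k$ and $n\geq1$.
\end{enumerate}
\end{defn}

From now on we set $E_n^q:=J_n^q/J_n^{q+1}$, and we let $\lambda$ be the surjection
\[
\W{2^n}(k)\longrightarrow\W{2^n}(k)/2\cong A_n/J_n=E_n^0
\]
provided by Lemma \ref{lemma:rho}.

\begin{prop}\label{prop:Witt}
The maps $R,F,V,d$ and $\lambda$ make $E_\bullet^\ast$ into a $2$-typical Witt complex over $k$. Each ring $E_n^\ast$ is generated by the images of $\lambda$ and $d\lambda$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:ideal}, the ideal $J_n^q$ is additively generated by the products $x\,dy_1\cdots dy_q$ with $x,y_i\in A_n$. This proves the second claim. By (\ref{eq:monomials}), it also shows that
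\[
V(J_n^q)\subset J_{n+1}^q\qquad\text{and}\qquad d(J_n^q)\subset J_n^{q+1}.
\]
The ring homomorphisms $R$ and $F$ preserve the fundamental ideals by Lemma \ref{lemma:rho}, and hence also their powers. All four operators thus descend to $E_\bullet^\ast$, where $d$ has degree $1$. The rings $E_n^\ast$ are graded-commutative since they are commutative and $2=0$.

For $x\in J_n^p$ and $y\in J_n^q$, the term $d(x)d(y)$ in Proposition \ref{prop:relations} lies in $J_n^{p+q+2}$. So $d$ is a derivation of $E_n^\ast$. Likewise $FV(y)=d(y)$ lies in $J_n^{q+1}$, so that $FV=0=2$ on $E_n^q$. The other relations in ii), and the compatibility of $R$ with $F,V$ and $d$, hold already in the rings $A_n$. The map $\lambda$ commutes with $R,F$ and $V$ by Lemma \ref{lemma:rho}. By the same lemma $\lambda\tau_n(a)$ is the class of $t_n(a)$, so iii) follows from Lemma \ref{lemma:teich}.
\end{proof}

\subsection{The comparison with the de Rham-Witt complex}

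The de Rham-Witt complex is the initial Witt complex over $k$. Proposition \ref{prop:Witt} therefore gives a unique map of Witt complexes
\[
u_n\colon\W{2^n}\Omega_k^\ast\longrightarrow E_n^\ast,\qquad n\geq 0.
\]
We need two consequences of the universal property, proved in \cite[Proposition 3.4, Lemma 3.5]{Costeanu}. First, $\W{2^n}\Omega^0_k=\W{2^n}(k)$, and the ring $\W{2^n}\Omega^\ast_k$ is generated by the Witt vectors and their differentials. Second, for $n\geq 1$ and all $q$ there is an exact sequence
\begin{equation}\label{eq:fil}
\W{1}\Omega_k^q\oplus\W{1}\Omega_k^{q-1}\xrightarrow{\ (V^n,\ dV^n)\ }\W{2^n}\Omega^q_k\stackrel{R}{\longrightarrow}\W{2^{n-1}}\Omega_k^q\longrightarrow0.
\end{equation}
We also note that $V(1)=2$ by (\ref{eq:two}), so that $VF=2$ by Frobenius reciprocity.

The next lemma is classical, and its second part is a form of Cartier's theorem \cite{Cartier}. We include the proof for completeness.

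\begin{lemma}\label{lemma:level0}
The map $u_0$ is an isomorphism. If $\omega\in\W{1}\Omega^\ast_k$ satisfies $d\omega=0$, then $V(\omega)$ is divisible by $2$ in $\W{2}\Omega^\ast_k$.
\end{lemma}

\begin{proof}
In $\W{1}\Omega^\ast_k$ we have $2=0$, and hence $dF=FdVF=2Fd=0$ as a map into this ring. For $a\in k$ it follows that $(da)^2=d(a\,da)=dFd\tau_1(a)=0$. There is thus a surjection of differential graded algebras $\Omega^\ast_k\to\W{1}\Omega^\ast_k$ from the de Rham complex.

Choose a $2$-basis $\{x_i\}$ of $k$, that is, a presentation $k=S[X_i]/(X_i^2-x_i^2)$ with $X_i\mapsto x_i$ (see \cite[Chapter 0, \S21.4]{EGA}). Every derivation of $k$ vanishes on $S$, so $\Omega_k^\ast$ is the exterior $k$-algebra on the $dx_i$. Letting $k$ act on the left tensor factor, we also have
\[
A_0=k\otimes_Sk=k[\varepsilon_i]/(\varepsilon_i^2),\qquad \varepsilon_i:=x_i\otimes1+1\otimes x_i=d(x_i\otimes 1),
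\]
and $J_0$ is generated by the $\varepsilon_i$. So $E_0^\ast$ is the exterior $k$-algebra on the $\varepsilon_i$. The composite $\Omega_k^\ast\to\W{1}\Omega^\ast_k\to E_0^\ast$ sends $dx_i$ to $\varepsilon_i$, and is therefore an isomorphism. As the first map is surjective, both maps are isomorphisms.

As a complex of $S$-vector spaces, $\Omega_k^\ast$ is the tensor product over all $i$ of the complexes with basis $1,x_i,dx_i,x_idx_i$. The cohomology of such a factor has basis $1,x_idx_i$. By the K\"unneth formula, every closed form is the sum of an exact form and an $S$-linear combination of products of the $x_idx_i$. The image of $F$ is a subring, and it contains
\[
d\eta=FdV(\eta),\qquad c^2=F\tau_1(c)\qquad\text{and}\qquad x_idx_i=Fd\tau_1(x_i)
\]
for all $\eta\in\Omega^\ast_k$ and $c\in k$. Thus a closed form $\omega$ can be written as $F(z)$, and $V(\omega)=VF(z)=2z$.
\end{proof}

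Together with Proposition \ref{prop:Witt}, the following result proves Theorem \ref{thm:A}.

\begin{theorem}\label{thm:main}
For every $n\geq0$, the map $u_n$ is surjective, and its kernel is $2\cdot\W{2^n}\Omega^\ast_k$.
\end{theorem}

\begin{proof}
The image of $u_n$ is a subring which contains the images of $\lambda$ and $d\lambda$, so $u_n$ is surjective by Proposition \ref{prop:Witt}. It vanishes on the multiples of $2$ by Lemma \ref{lemma:char2}.

We show by induction on $n$ that every $x\in\W{2^n}\Omega^q_k$ with $u_n(x)=0$ is divisible by $2$. The case $n=0$ is Lemma \ref{lemma:level0}. For $n\geq1$, the element $R(x)$ is divisible by $2$ by the inductive assumption. Since $R$ is surjective, we can change $x$ by a multiple of $2$ so that $R(x)=0$. Then
\[
x=V^n\alpha+dV^n\beta
\]
for some $\alpha,\beta\in\W{1}\Omega_k^\ast$, by (\ref{eq:fil}). The relations $FV=2$, $FdV=d$ and $dd=0$ give
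\[
F^n(x)=2^n\alpha+d\beta=d\beta\qquad\text{and}\qquad F^nd(x)=d\alpha.
\]
As $u$ commutes with $F$ and $d$, these two elements lie in the kernel of $u_0$, which is zero. Thus $\alpha$ and $\beta$ are closed. By Lemma \ref{lemma:level0}, both $V\alpha$ and $V\beta$ are divisible by $2$, and hence so is $x=V^{n-1}(V\alpha)+dV^{n-1}(V\beta)$.
\end{proof}

\begin{rem}
The results quoted in \S\ref{sec:prelim} and from \cite{Costeanu} hold for every commutative $\F_2$-algebra $k$, with $S$ its subring of squares. We only used that $k$ is a field to choose a $2$-basis in Lemma \ref{lemma:level0}. Thus $J_\bullet^\ast/J_\bullet^{\ast+1}$ is a quotient Witt complex of $(\W{2^\bullet}\Omega^\ast_k)/2$ for every such algebra. Theorem \ref{thm:A} holds whenever $k$ admits a $2$-basis, for example when $k$ is a polynomial algebra over a field of characteristic $2$.
\end{rem}

\end{document}
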